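\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\newcommand{\boldemph}[1]{\emph{\textbf{#1}}}

\begin{document}

\title{Rational curves of bounded negativity on surfaces}
\author{Claude}
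\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a forest of smooth rational curves of self-intersection at least $-b$, $b\geq4$, on a complex rational surface lies in the fibres of a single ruling, apart from at most $3b+7$ curves. On a non-ruled surface, all but $(3b+6)\chi(\OO)$ of the curves are exceptional. The proof rests on a Miyaoka inequality beyond the log canonical range. Applications include a Dirac type theorem for rational plane curves of arbitrary degree, and rational singularities which occur only on surfaces of general type.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent
A basic restriction on negative curves is Miyaoka's bound: a minimal surface of non-negative Kodaira dimension contains at most $\frac29(3c_2-c_1^2)$ disjoint smooth rational curves \cite{Miyaoka84}. Within a birational class the number of such curves is unbounded, for two simple reasons. Blowing up creates as many of them as one likes, and so does degenerating the fibres of a ruling.

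In this article, we show that these are the only two reasons, up to an error which is linear in the negativity of the curves. The following is Corollary~\ref{cor:forests}.

\begin{theoremalpha}\label{thm:A}
Let $b\geq4$, and let $D$ be a forest of smooth rational curves, all of self-intersection at least $-b$, on a smooth complex projective surface $X$.
\begin{enumerate}
\item If $X$ is rational and $X\neq\IP^2$, then $X$ has a ruling such that all but at most $3b+7$ curves of $D$ lie in fibres.
\item If $X$ is not ruled, then all but at most $(3b+6)\chi(\OO_X)$ curves of $D$ are contracted in the minimal model of $X$.
\end{enumerate}
For disjoint curves and $b\geq6$, the bounds improve to $3b+1$ and $3b\chi(\OO_X)$.
\end{theoremalpha}

The bounds involve neither the Picard number nor $K_X^2$, and no positivity of $K_X$ or $-K_X$ is assumed. The linear growth in (1) is optimal, and it fails in positive characteristic; see Examples~\ref{ex:fermat-rulings} and~\ref{ex:char-p}. Earlier results for rational surfaces include the work of Dolgachev, Mendes Lopes and Pardini on many disjoint $(-2)$-curves \cite{DMP}, and the orbifold inequality of Keel and McKernan for nef $-K$ \cite{KeelMcKernan}.

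Two circles of questions lead to this theorem. The first is combinatorial. The weak Dirac theorem of Beck and Szemer\'edi--Trotter \cite{Beck,ST} says that among $n$ non-concurrent lines, one contains at least $cn$ intersection points. Han \cite{Han} obtained $c=\frac13$ from Langer's inequality \cite{Langer}. Theorem~\ref{thm:A} gives a statement of this kind, with the same constant, for rational curves of arbitrary degrees and with arbitrary singularities; see Corollary~\ref{cor:dirac}.

The second is the realisation problem. Hochenegger and Ploog \cite[\S7.2]{HP} ask which weighted graphs come from divisors on surfaces, and whether a rigid divisor of rational curves can always be realised on a rational surface. Theorem~\ref{thm:A} restricts all trees on surfaces with small $\chi(\OO)$. It also gives a strongly negative answer to the latter question, even for the fundamental cycles of rational singularities; see Theorem~\ref{thm:general-type} and Example~\ref{ex:rational-singularity}.

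\begin{theoremalpha}\label{thm:B}
For every $n$, there is a rational surface singularity such that every smooth projective surface realising its resolution graph is of general type with $p_g\geq n$.
\end{theoremalpha}

More precisely, this happens for any negative definite tree with bounded weights which contains enough disjoint non-sandwiched subtrees. An exact criterion for realisability remains open.

Both results come from the next inequality, which is Theorem~\ref{thm:inequality}.

\begin{theoremalpha}\label{thm:C}
Let $B=\sum\beta_iC_i$ be a $\IQ$-divisor on a smooth projective surface $X$, where the $C_i$ are distinct curves of geometric genus $g_i$ and $0\leq\beta_i\leq\frac14$. Suppose that $\mult_pB\leq1$ for all $p\in X$ and that $K_X+B$ is $\IQ$-effective. Then
\[ (K_X+B)^2\leq 9\chi(\OO_X)+6\sum\beta_i(g_i-1)-3\tilde B^2 , \]
where $\tilde B$ is the strict transform on the minimal embedded desingularisation of $\supp B$.
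\end{theoremalpha}

If $(X,4B)$ is log canonical, this follows from Langer's inequality \cite[Thm.~0.3]{Langer} for $4B$. But log canonicity forces $\mult_pB\leq\frac12$, whereas the minimal model program only yields $\mult_pB\leq1$. The factor $4$ cannot be lowered, as it is what produces the square of $K_X+B$. The work therefore lies in keeping Langer's coefficients for worse singularities. Miyaoka \cite{Miyaoka08} allows arbitrary singularities for a single curve, with different error terms and for $\kappa(X)\geq0$. Sabatino \cite{Sabatino} extends that result to open surfaces, and asks for a version for general boundaries which are not log canonical. Our use of orbibundles and of their elementary modifications is taken from these two papers. The choice of weights in Lemma~\ref{lem:local} is modelled on the normalised volume of Li \cite{Li}.

\subsubsection*{Conventions}
We work over $\mathbb C$. Curves are irreducible, reduced and projective, and snc means simple normal crossings. A \emph{forest} is an snc divisor whose dual graph has no cycles. A \emph{boundary} is a $\IQ$-divisor $\Delta$ with coefficients in $[0,1]$, and $\lfloor\Delta\rfloor$ is its part of coefficient $1$. A divisor is \emph{$\IQ$-effective} if a positive multiple has a non-zero section. A \emph{ruling} is a morphism onto a curve with general fibre $\IP^1$, and \emph{ruled} means $\kappa=-\infty$. Curves which are not in fibres are \emph{horizontal}. The letter $b$ always denotes an integer. For the minimal model program and abundance on surfaces we refer to \cite{KollarMori,Fujino}.

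\section{Boundaries on surfaces: load, Euler numbers, unbalanced points}

\subsection{The load of a divisor}

Let $B$ be an effective $\IQ$-divisor on a smooth projective surface. Blow up the singular points of $\supp B$ repeatedly, until the strict transform $\tilde B$ is supported on disjoint smooth curves. Let $m_p$ be the multiplicities of the strict transforms of $B$ at the centres $p$. We put
\[ \tau(B)=\sum_pm_p^2 \qquad\text{and}\qquad \sigma(B)=\tau(B)-B^2=-\tilde B^2 , \]
and call $\sigma(B)$ the \boldemph{load} of $B$.

\begin{lemma}\label{lem:load}
Let $D$ be a reduced divisor on a smooth projective surface.
\begin{enumerate}
\item If $D$ is snc with $k$ nodes, then $\sigma(D)=2k-\sum_{C\subseteq D}C^2$.
\item Passing to the strict transform on a blow-up does not decrease $\sigma(D)$.
\item If $C\not\subseteq D$ is a $(-2)$-curve with $C.D\leq1$, then $\sigma(D+C)\leq\sigma(D)+4$.
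\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use $\tau(D)=4k$ and $D^2=\sum C^2+2k$. For (2), blowing up a smooth point of $D$ adds $1$ to the load, and blowing up any other point preserves it. In (3), the load grows by $2$ if $C.D=0$. If $C.D=1$, there is one new node and $(D+C)^2=D^2$.
\end{proof}

\subsection{An orbifold inequality}

Our input is the Bogomolov--Miyaoka--Yau--Sakai inequality for subsheaves. It is due to Miyaoka \cite{Miyaoka84}, following Sakai \cite{Sakai80}; see also \cite{Miyaoka08,Sabatino}.

\begin{theorem}\label{thm:BMY}
Let $\Theta$ be a normal crossing divisor on a smooth projective surface $Z$, and let $\EE\subseteq\Omega^1_Z(\log\Theta)$ be locally free of rank two. If $\det\EE$ is $\IQ$-effective, then $c_1(\EE)^2\leq3c_2(\EE)$.
\end{theorem}

\begin{definition}
Let $Y$ be a projective surface with at most quotient singularities, and $\Delta$ a boundary. The pair $(Y,\Delta)$ is \boldemph{moderate} if it is log canonical and if, outside $\lfloor\Delta\rfloor$, the surface $Y$ is smooth and $\supp\Delta$ is snc. Its \emph{Euler number} $e(Y,\Delta)$ is the weighted topological Euler characteristic of $Y$ in which a point has weight $\prod(1-a)$, the product running over the coefficients $a$ of the components through it.
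\end{definition}

\begin{proposition}\label{prop:orbifold}
Let $(Y,\Delta)$ be moderate and $L=K_Y+\Delta$. Let $N\geq0$ be a $\IQ$-divisor such that $L-N$ is $\IQ$-effective and $(L-N).N=0$. Then
\[ 3e(Y,\Delta)\geq L^2-\tfrac14N^2 . \]
\end{proposition}

\begin{proof}
Take a log resolution $g\colon W\to Y$ which is an isomorphism outside finitely many points of $\lfloor\Delta\rfloor$. Let $\Delta_W=\sum a_j\Theta_j$ be the strict transform of $\Delta$ plus the reduced exceptional divisor, and $\Theta=\sum\Theta_j$. Then $e(W,\Delta_W)=e(Y,\Delta)$. As the pair is log canonical, $K_W+\Delta_W=g^*L+G$ with $G\geq0$ exceptional.

By Kawamata's covering trick, there is a generically finite $f\colon Z\to W$ from a smooth projective surface such that $f^{-1}\Theta$ has normal crossings and the pullbacks of $a_j\Theta_j$, $G$ and $\frac12g^*N$ are integral. Residues give a surjection
\[ f^*\Omega^1_W(\log\Theta)\longrightarrow\bigoplus_j\OO_{(1-a_j)f^*\Theta_j} . \]
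Its kernel $\EE$ is locally free and lies in $\Omega^1_Z(\log f^{-1}\Theta)$. The total Chern class of $\EE$ is the pullback of $c(\Omega^1_W(\log\Theta))\prod_j(1-(1-a_j)\Theta_j)$. Now $c_2(\Omega^1_W(\log\Theta))$ is the Euler number of $W\setminus\Theta$, and $-(K_W+\Theta).\Theta_j$ is that of $\Theta_j$ minus the nodes of $\Theta$. Hence
\[ c_1(\EE)=f^*(K_W+\Delta_W),\qquad c_2(\EE)=\deg f\cdot e(Y,\Delta). \]

Next we remove $G$, as in \cite[Lem.~2.3]{Miyaoka08}. Let $y$ be a point modified by $g$. Choose a function $t$ near $y$ whose divisor is a positive multiple of a component of $\lfloor\Delta\rfloor$ through $y$. Near $g^{-1}(y)$, the form $dt/t$ has residues only along curves of coefficient $1$, so it pulls back to a section of $\EE$. Its residue along each curve in $g^{-1}(y)$ is a non-zero constant, so this section has no zero over $y$. Near the support of $f^*G$ we thus get an exact sequence $0\to\OO\to\EE\to\det\EE\to0$. The kernel $\EE'$ of the induced surjection $\EE\to\det\EE|_{f^*G}$ is locally free, with
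\[ c_1(\EE')=f^*g^*L,\qquad c_2(\EE')=c_2(\EE)-c_1(\EE).f^*G+\det\EE.f^*G=c_2(\EE). \]
Finally, apply Theorem~\ref{thm:BMY} to $\EE'(-\frac12f^*g^*N)$. Since $L.N=N^2$, it gives $L^2-N^2\leq3e(Y,\Delta)-\frac34N^2$.
\end{proof}

For a $\IQ$-divisor $F$, we write $\theta(F)=\frac34$ if $F\geq0$, and $\theta(F)=1$ otherwise.

\begin{corollary}\label{cor:orbifold}
Let $(Y,\Delta)$ be moderate with $K_Y+\Delta$ $\IQ$-effective, and let $\pi\colon Y\to X$ be a birational morphism to a smooth surface. Suppose that $K_Y+\Delta=\pi^*M+\sum_kF_k$, where the $F_k$ are $\pi$-exceptional and pairwise orthogonal. Then
\[ 3e(Y,\Delta)-M^2-\sum_k\theta(F_k)F_k^2\geq0 . \]
\end{corollary}

\begin{proof}
Let $N$ be the negative part of the Zariski decomposition of $L=K_Y+\Delta$ relative to $\pi$; see \cite{Sakai84} or \cite[\S2]{Miyaoka08}. Thus $N\geq0$ is exceptional, and $L-N$ is $\IQ$-effective, $\pi$-nef and orthogonal to $N$. If $F_k\geq0$, then $N.F_k\leq L.F_k=F_k^2$. Bessel's inequality in the negative definite space of exceptional divisors yields $-N^2\geq-\sum_{F_k\geq0}F_k^2$. Insert this and $L^2=M^2+\sum F_k^2$ into Proposition~\ref{prop:orbifold}.
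\end{proof}

\subsection{Unbalanced points}

Where one smooth branch of a boundary outweighs all the others, ordinary blow-ups lose too much. We use a toric modification instead.

\begin{lemma}\label{lem:local}
Let $\Delta$ be a boundary on a smooth surface $S$. Near a point $p$, suppose that $\Delta=\alpha\Gamma+R$, where the curve $\Gamma$ is smooth at $p$ and not contained in $R$, and where $r=\mult_pR$ satisfies $0<r\leq\alpha$. Put $I=(\Gamma.R)_p$.

Then there is a projective birational $\pi\colon Y\to S$, an isomorphism outside $p$, with the following properties. Let $\Delta_Y$ be the strict transform of $\Delta$ plus the reduced exceptional divisor, and $F=K_Y+\Delta_Y-\pi^*(K_S+\Delta)$.
\begin{enumerate}
\item $Y$ has at most quotient singularities, $\pi^{-1}(p)\subseteq\lfloor\Delta_Y\rfloor$, and $(Y,\Delta_Y)$ is log canonical near $\pi^{-1}(p)$.
\item $3(\alpha+r-1)-\theta(F)F^2\leq3\alpha I$.
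\end{enumerate}
\end{lemma}

\begin{proof}
Choose local coordinates $u,v$ with $\Gamma=\{u=0\}$. For $\rho>0$, let $\mu(\rho)$ be the order of $R$ for the monomial valuation giving $u,v$ the weights $\rho,1$. By the Newton polygon, $\mu$ is concave, non-decreasing and piecewise linear with rational data. We have $\mu(1)=r$, and $\mu(\rho)=I$ for large $\rho$. The one-sided derivatives satisfy $0\leq\mu'_\pm(\rho)\leq r$ for $\rho\geq1$. The log discrepancy of the valuation is the convex function
\[ A(\rho)=(1-\alpha)\rho+1-\mu(\rho),\qquad\text{with}\quad A(1)=2-\alpha-r\geq0 . \]

Given rational numbers $1\leq\rho_1<\dots<\rho_k$, let $Y$ be the toric modification which extracts exactly the corresponding curves $G_1,\ldots,G_k$. We claim that (1) holds under these conditions:
\begin{itemize}
\item[(L)] $\rho_1=1$ or $A(\rho_1)\geq\rho_1A'_-(\rho_1)$;
\item[(M)] $\mu$ is linear on each interval $[\rho_j,\rho_{j+1}]$;
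\item[(R)] $A'_+(\rho_k)\geq0$.
\end{itemize}
By (M), the strict transform of $R$ misses the points $G_j\cap G_{j+1}$, so the pair is toric there. At the other points we use inversion of adjunction: on a smooth chart, $G_j+\Delta'$ is log canonical at a point of $G_j$ if the local intersection number $G_j.\Delta'$ is at most $1$. On the open orbit of $G_j$, these numbers add up to at most $\mu'_-(\rho_j)-\mu'_+(\rho_j)\leq r\leq1$.

Two fixed points remain. Write $\rho_j=s_j/q_j$ in lowest terms. The fixed point on the strict transform of $\Gamma$ has the orbifold chart $u=w^{s_k}z$, $v=w^{q_k}$. There the intersection number is $\alpha+\mu'_+(\rho_k)$, which is at most $1$ by (R). The other one has the chart $u=w^{s_1}$, $v=w^{q_1}z$. There the number is $\mu(\rho_1)-\rho_1\mu'_-(\rho_1)$, which is at most $1$ by (L). This proves the claim.

We have $F=\sum q_jA(\rho_j)G_j$. Let $\varphi$ be the continuous function with $\varphi(0)=0$ and $\varphi(\rho_j)=A(\rho_j)$ which is linear between these points and constant beyond $\rho_k$. The toric intersection numbers give
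\[ -F^2=\int_0^\infty\varphi'(\rho)^2\,d\rho . \]

\step{Case 1: $A\geq0$ on $[1,\infty)$, and $\alpha=1$.} Then $I\leq1$, so the pair is already log canonical at $p\in\lfloor\Delta\rfloor$. Take $Y=S$. Statement (2) reads $3r\leq3I$, which holds.

\step{Case 2: $A\geq0$ on $[1,\infty)$, and $\alpha<1$.} The function $A(\rho)/\sqrt\rho$ attains its minimum on $[1,\infty)$ at a rational point $\rho_1$. Take $k=1$. Minimality gives $A'_+(\rho_1)\geq A(\rho_1)/2\rho_1\geq0$, and also $A'_-(\rho_1)\leq A(\rho_1)/2\rho_1$ if $\rho_1>1$. So (R) and (L) hold, and $F\geq0$. Evaluating the bound $A(\rho)\leq(1-\alpha)\rho+1-r$ at $\rho=(1-r)/(1-\alpha)\geq1$, we find
\[ -F^2=A(\rho_1)^2/\rho_1\leq4(1-\alpha)(1-r). \]
The left-hand side of (2) is therefore at most $3(\alpha+r-1)+3(1-\alpha)(1-r)=3\alpha r\leq3\alpha I$.

\step{Case 3: $A$ takes a negative value on $[1,\infty)$.} The set of $\rho\geq1$ with $A(\rho)<0$ is an open interval $J$, which is unbounded exactly if $\alpha=1$. Let the $\rho_j$ be the finite end points of $J$ together with the break points of $\mu$ in $J$. Then (L), (M) and (R) hold, and $\varphi$ equals $A$ on $J$ and vanishes elsewhere.

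Put $d=-\min_JA$, so that $0<d\leq I+\alpha-2$. On $J$, the function $A$ descends by $d$ with slope of absolute value at most $r+\alpha-1$. It then ascends by at most $d$, with slope at most $1-\alpha$. Hence $-F^2\leq dr$. Using $r\leq\alpha\leq1$, we conclude
\[ 3(\alpha+r-1)-F^2\leq3(2\alpha-1)+3\alpha d\leq3\alpha(2-\alpha+d)\leq3\alpha I .\qedhere \]
\end{proof}

\section{A Miyaoka inequality for canonical pairs}

\begin{theorem}\label{thm:inequality}
Let $X$ be a smooth projective surface and $B=\sum\beta_iC_i$, with distinct curves $C_i$ of geometric genus $g_i$ and rational numbers $0\leq\beta_i\leq\frac14$. If $\mult_pB\leq1$ for all $p\in X$ and $K_X+B$ is $\IQ$-effective, then
\[ (K_X+B)^2\leq9\chi(\OO_X)+6\sum\beta_i(g_i-1)+3\sigma(B). \]
\end{theorem}

\begin{example}\label{ex:fermat}
Let $b\geq4$. The Fermat arrangement $(x^b-y^b)(y^b-z^b)(z^b-x^b)=0$ consists of $3b$ lines, with $b^2$ triple points and three vertices of multiplicity $b$. Each line contains $b+1$ of these points, so its strict transform has self-intersection $-b$. Give all lines the coefficient $1/b$. Then $K_{\IP^2}+B\sim_\IQ0$ and $\sigma(B)=3$, and the inequality reads $0\leq9-18+9$. So equality holds. The pair $(\IP^2,4B)$ is not log canonical at the vertices.
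\end{example}

The proof keeps track of the following quantity. For a boundary $\Delta=\sum a_i\Delta_i$ on a smooth projective surface $S$, with $\Delta_i$ of geometric genus $g(\Delta_i)$, put
\[ Q(S,\Delta)=3c_2(S)+6\sum a_i\big(g(\Delta_i)-1\big)-(K_S+\Delta)^2 . \]

\begin{proof}[Proof of Theorem~\ref{thm:inequality}]
Put $\Lambda=4B$. This is a boundary, and it and all its strict transforms have multiplicity at most $4$ everywhere. By Noether's formula, $Q(X,\Lambda)+\frac34\tau(\Lambda)$ is four times the difference of the two sides of the claimed inequality. So we have to show
\begin{equation}\label{eq:goal}
Q(X,\Lambda)+\tfrac34\tau(\Lambda)\geq0 .
\end{equation}

\step{Step 1: ordinary blow-ups.} We construct a sequence of blow-ups $S\to X$ with boundaries $\Delta=\Lambda_S+\Xi$. Here $\Lambda_S$ is the strict transform of $\Lambda$, and $\Xi$ is exceptional, so that $\supp\Xi$ is snc. We begin with $S=X$ and $\Xi=0$. Set
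\[ \Phi(S,\Delta)=Q(S,\Delta)+3\sum_{\text{nodes of }\Xi}aa'+3\,\Xi.\Lambda_S+\tfrac34\tau(\Lambda_S), \]
where $a,a'$ are the coefficients of the two curves through a node. Initially, $\Phi$ is the left-hand side of \eqref{eq:goal}.

Call $p\in S$ \emph{bad} if $\supp\Delta$ is not snc at $p$. At a bad point, let $x=\mult_p\Lambda_S>0$. Let $a\geq a'\geq0$ be the coefficients of the components of $\Xi$ through $p$, with the value $0$ for a missing component. Put $s=a+a'$ and $y=x+s$. We call $p$ \emph{unbalanced} in the two cases
\begin{itemize}
\item[(U1)] $a\geq a'+x$;
\item[(U2)] $\supp\Lambda_S$ is smooth at $p$ and $x\geq s$.
\end{itemize}
If some bad point $p$ is not unbalanced, we blow it up and add the exceptional curve $E$ to the strict transform of $\Xi$, with coefficient
\[ c=\begin{cases}1&\text{if }y\leq2,\\ 2-y/2&\text{if }2\leq y\leq4,\\ 0&\text{if }y\geq4.\end{cases} \]
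The new log canonical divisor is the pullback of the old one plus $F=\lambda E$, where $\lambda=1+c-y$. Write $\delta\Phi$ for the change of $\Phi$, and $t_+=\max(t,0)$. We claim
\begin{equation}\label{eq:step}
\delta\Phi\leq\tfrac14\lambda_+^2 .
\end{equation}

The four terms of $\Phi$ change by $3-6c+\lambda^2$, by $3cs-3aa'$, by $3cx-3sx$, and by $-\frac34(1-\epsilon)x^2$. Here $\epsilon=1$ if $\supp\Lambda_S$ is smooth at $p$, and $\epsilon=0$ otherwise. In each of the three ranges for $y$, substitution gives
\[ 3-6c+3cy+\lambda^2-\tfrac14\lambda_+^2=\tfrac34y^2+\tfrac14(y-4)_+^2 . \]
Therefore
\[ \delta\Phi-\tfrac14\lambda_+^2=\tfrac34\big((a-a')^2+\epsilon x^2-2sx\big)+\tfrac14(y-4)_+^2 . \]
Since (U1) fails, $a-a'<x$, and so $(a-a')^2\leq sx$. If $\epsilon=1$, then $x<s$ because (U2) fails. Thus $x^2\leq sx$, and $y\leq3$ as $x\leq1$. If $\epsilon=0$ and $y>4$, then $y-4\leq s\leq2<x$, so $(y-4)^2\leq sx$. In all cases, \eqref{eq:step} follows.

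We only blow up points at which the total transform of $\supp\Lambda$ is not snc, so the process stops. Let $(S,\Delta)$ now denote the result, and let $\lambda_i$ be the numbers $\lambda$ which occurred. All bad points of $S$ are unbalanced, and
\begin{equation}\label{eq:first}
Q(X,\Lambda)+\tfrac34\tau(\Lambda)\geq\Phi(S,\Delta)-\tfrac14\sum_i(\lambda_i)_+^2 .
\end{equation}

\step{Step 2: the remaining points.} Near a bad point $p$ we have $\Delta=\alpha_p\Gamma+R$ as in Lemma~\ref{lem:local}. Indeed, take for $\Gamma$ the component of $\Xi$ of coefficient $a$ in case (U1), and the branch of $\Lambda_S$ in case (U2). Let $r_p$ and $I_p$ be as in that lemma. In both cases, the contribution of $p$ to the second and third terms of $\Phi$ is at least $3\alpha_pI_p$.

Every other singular point $q$ of $\supp\Delta$ is a node of two curves, with coefficients $a_q,a'_q$, say. It contributes at least $3a_qa'_q$ to the last three terms of $\Phi$. For two branches of $\Lambda_S$, this uses $\frac34(a_q+a_q')^2\geq3a_qa_q'$. Hence
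\begin{equation}\label{eq:second}
\Phi(S,\Delta)\geq Q(S,\Delta)+3\sum_qa_qa'_q+3\sum_p\alpha_pI_p .
\end{equation}

Apply Lemma~\ref{lem:local} at all bad points. We get a moderate pair $(Y,\Delta_Y)$ and exceptional divisors $F_p$. In $e(Y,\Delta_Y)$, the fibre over a bad point has weight $0$. The number of branches of $\Delta$ at $p$, counted with coefficients, is at most $\alpha_p+r_p$. Computing the Euler numbers of the components of $\Delta$ on their normalisations, we obtain
\begin{equation}\label{eq:euler}
3e(Y,\Delta_Y)\leq Q(S,\Delta)+(K_S+\Delta)^2+3\sum_qa_qa'_q+3\sum_p(\alpha_p+r_p-1).
\end{equation}

\step{Step 3: the global inequality.} Let $\pi\colon Y\to X$ be the composite morphism. As $\mult_pB\leq1$ everywhere, the pair $(X,B)$ is canonical. Since $\Delta_Y$ contains the strict transform of $B$, we get $K_Y+\Delta_Y\geq\pi^*(K_X+B)$, so $K_Y+\Delta_Y$ is $\IQ$-effective. Moreover,
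\[ K_Y+\Delta_Y=\pi^*(K_X+\Lambda)+\sum_i\lambda_i\bar E_i+\sum_pF_p , \]
where the $\bar E_i$ are the total transforms of the exceptional curves of Step~1. The exceptional summands are pairwise orthogonal, and $(K_S+\Delta)^2=(K_X+\Lambda)^2-\sum\lambda_i^2$. So Corollary~\ref{cor:orbifold} gives
\[ 0\leq3e(Y,\Delta_Y)-(K_S+\Delta)^2-\tfrac14\sum_i(\lambda_i)_+^2-\sum_p\theta(F_p)F_p^2 . \]
By \eqref{eq:euler}, Lemma~\ref{lem:local}(2) and \eqref{eq:second}, the right-hand side is at most $\Phi(S,\Delta)-\frac14\sum(\lambda_i)_+^2$. Now \eqref{eq:first} yields \eqref{eq:goal}.
\end{proof}

\section{Configurations of rational curves}

\subsection{Exceptional and vertical curves}

\begin{definition}
An snc divisor of smooth rational curves is \boldemph{$b$-bounded} if each reduced subdivisor $D_1$ with $n$ components satisfies $\sigma(D_1)\leq bn$.
\end{definition}

\begin{theorem}\label{thm:structure}
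Let $b\geq6$, and let $D$ be a $b$-bounded divisor on a smooth projective surface $X$.
\begin{enumerate}
\item If $X$ is rational and $X\neq\IP^2$, then there is a ruling of $X$ for which at most $3b+1$ components of $D$ are horizontal.
\item If $X$ is not ruled, then at most $3b\chi(\OO_X)$ components of $D$ survive in the minimal model of $X$.
\end{enumerate}
\end{theorem}

On an irrational ruled surface, all rational curves lie in fibres, so there is nothing to prove. By Lemma~\ref{lem:load}(1), disjoint curves with $C^2\geq-b$ form a $b$-bounded divisor, and a forest of such curves is $(b+2)$-bounded. This gives:

\begin{corollary}\label{cor:forests}
Theorem~\ref{thm:A} holds.
\end{corollary}

The proof of the theorem uses two lemmas. Put $\eta=1/b$ and run the minimal model program for $K_X+\eta D$. Let $X\to X''$ be the composite of its birational contractions, and let $h\colon X'\to X''$ be the minimal resolution. There is an induced morphism $g\colon X\to X'$. Write $D'$ and $D''$ for the divisorial images of $D$, and $D^s\subseteq D'$ for the strict transform of $D''$.

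\begin{lemma}\label{lem:model}
The surface $X''$ has at most rational double points. Moreover:
\begin{enumerate}
\item The $h$-exceptional curves $C$ belong to $D'$, and $\eta h^*D''=\eta D^s+\sum_Ca_CC$ with $0\leq a_C<\eta$.
\item $\mult_pD'\leq b$ for all $p\in X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that an intermediate surface has at most rational double points, and let $\Gamma$ be the next curve to be contracted. Then $k=K.\Gamma$ is an integer. If $k\geq1$, the image of $D$ meets $\Gamma$ in degree less than $-bk$. So it contains $\Gamma$, and $\Gamma^2<-bk$. But the strict transform of $\Gamma$ on the minimal resolution has canonical degree $k$ and self-intersection at most $\Gamma^2$. Adjunction gives $-2-k<-bk$, which is impossible. Hence $k\leq0$, and the next surface again has canonical singularities.

The difference of $K_X+\eta D$ and the pullback of $K_{X''}+\eta D''$ has a positive coefficient along every curve contracted by $X\to X''$. As $h$ is crepant, for an $h$-exceptional curve $C$ this coefficient is $\eta-a_C$ if $C\subseteq D'$, and $-a_C$ otherwise. Since $a_C\geq0$, statement (1) follows.

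For such a curve, $h^*D''.C=0$ gives $\eta D^s.C\leq2a_C<2\eta$, so $D^s.C\leq1$. Thus $\mult_pD'\leq3$ for all $p\in C$. Now let $p$ lie on no $h$-exceptional curve. If $g$ is an isomorphism over $p$, then $\mult_pD'\leq2$. Otherwise, consider the exceptional curve of the blow-up of $p$. Its coefficient in the above difference is positive and at most $1+\eta-\eta\mult_pD'$. Hence $\mult_pD'<b+1$.
\end{proof}

\begin{lemma}\label{lem:count}
If $K_{X''}+\eta D''$ is nef, then $D'$ has at most $3b\chi(\OO_X)$ components.
\end{lemma}

\begin{proof}
Let $n$ be the number of components of $D'$. By Lemma~\ref{lem:model},
\[ L=K_{X'}+\eta D'=P+N,\qquad P=h^*(K_{X''}+\eta D''),\quad N=\sum_C(\eta-a_C)C , \]
where $C$ runs through the $h$-exceptional curves. By abundance, $P$ is $\IQ$-effective, and hence so is $L$. Let $m$ be the number of $h$-exceptional curves with $C.(D'-C)\leq1$. These satisfy $L.C=\eta D'.C\geq-2\eta$, and the other $h$-exceptional curves have $L.C\geq0$. Thus
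\[ L^2=P^2+N^2\geq N^2=L.N\geq-2\eta^2m . \]
Theorem~\ref{thm:inequality} applies to $B=\eta D'$ by Lemma~\ref{lem:model}(2). After multiplication by $b^2$, it gives
\[ 6bn\leq9b^2\chi(\OO_X)+3\sigma(D')+2m . \]
Remove the $m$ curves from $D'$. The strict transform of the rest is a subdivisor of $D$ with $n-m$ components. Lemma~\ref{lem:load}(2) and (3) therefore yield $\sigma(D')\leq b(n-m)+4m$. So $3\sigma(D')+2m\leq3bn$, and we get $3bn\leq9b^2\chi(\OO_X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
If $X$ is not ruled, then $K_{X''}+\eta D''$ is nef. Since $X'$ dominates the minimal model of $X$, statement (2) follows from Lemma~\ref{lem:count}.

Now let $X$ be rational. If $X'\neq\IP^2$, then $X'$ has a ruling. For the induced ruling of $X$, the curves contracted by $g$ lie in fibres. If $X'=\IP^2$, then $g$ factors through the blow-up of a point. For the ruling induced from that surface, at most one curve contracted by $g$ is horizontal. So we are done whenever $D'$ has at most $3b$ components. There are three possible outcomes of the program.

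\step{Case 1: $K_{X''}+\eta D''$ is nef.} Apply Lemma~\ref{lem:count}.

\step{Case 2: $X''$ has a ruling whose fibre $F$ satisfies $(K_{X''}+\eta D'').F<0$.} Then $D''.F<2b$, so fewer than $2b$ components of $D$ are horizontal.

\step{Case 3: $X''$ has Picard number one and $-(K_{X''}+\eta D'')$ is ample.} If $X'=\IP^2$, then $\deg D'<3b$. Otherwise, let $F$ be the fibre of any ruling of $X'$. Then $D^s.F\leq h^*D''.F<2b$. As $X'$ is a weak del Pezzo surface, $h$ contracts at most $8$ curves. So at most $2b+7\leq3b+1$ components of $D$ are horizontal.
\end{proof}

\subsection{Arrangements of rational plane curves}

\begin{corollary}\label{cor:dirac}
Let $C_1,\ldots,C_n\subset\IP^2$ be distinct rational curves, $n\geq2$, with arbitrary degrees and singularities. Put
\[ b_i=\sum_p\mult_p(C_i)^2-\deg(C_i)^2 , \]
where $p$ runs through the singular points of $\bigcup C_j$, including infinitely near ones. Let $b=\max(6,b_1,\ldots,b_n)$. Then there is a pencil of rational curves such that all but at most $3b+1$ of the $C_i$ are components of its members.
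\end{corollary}

\begin{proof}
After blowing up the points $p$, the strict transforms are disjoint and smooth, with self-intersections $-b_i$. Apply Theorem~\ref{thm:structure}(1).
\end{proof}

In an arrangement of lines, $b_i+1$ is the number of intersection points on $C_i$. This is the link with the weak Dirac theorem.

\begin{example}\label{ex:fermat-rulings}
Blow up the singular points of the Fermat arrangement of Example~\ref{ex:fermat}, with $b\geq9$. We get $3b$ disjoint rational curves of self-intersection $-b$. We claim that for every ruling, at least $2b-8$ of them are horizontal.

Let $F=dH-\sum m_pE_p$ be the fibre class, so $m_p\geq0$ and $\sum m_p=3d-2$. Let $m_1,m_2,m_3$ belong to the three vertices. As $F$ is nef, $m_i+m_j\leq d$ for $i\neq j$. Suppose that $k_j\leq b$ of the lines through the $j$-th vertex lie in fibres, and put $k=k_1+k_2+k_3$. Intersecting these lines with $F$ gives
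\[ kd\leq k_1m_1+k_2m_2+k_3m_3+3(3d-2)<d\max(b,k/2)+9d . \]
Hence $k\leq b+8$.
\end{example}

\begin{example}\label{ex:char-p}
In positive characteristic, blow up the $\mathbb F_q$-points of $\IP^2$. The lines defined over $\mathbb F_q$ become $q^2+q+1$ disjoint curves of self-intersection $-q$. If $k$ of them lie in fibres of a ruling, the same count gives $kd\leq(q+1)(3d-2)$, so $k<3q+3$. Thus no bound linear in $b$ is possible.
\end{example}

\begin{question}
By Example~\ref{ex:fermat-rulings}, the best leading coefficient in Theorem~\ref{thm:structure}(1) lies between $2$ and $3$. What is its value? Does a bound quadratic in $b$ hold in every characteristic?
\end{question}

\section{Rigid divisors and rational singularities}

\subsection{Sandwiched graphs}

A weighted forest is \emph{realised} on a surface if it is the dual graph of an snc divisor of smooth rational curves, the weights being the self-intersection numbers. It is \emph{sandwiched} if it is realised by some of the exceptional curves of a birational morphism of smooth surfaces; see \cite{Spivakovsky}. A sandwiched graph is realised on a blow-up of any surface. Subgraphs and blow-ups of sandwiched graphs are sandwiched, and so are chains of $(-2)$-curves.

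\begin{corollary}
Let $T$ be a weighted tree and $S$ a non-ruled smooth projective surface.
\begin{enumerate}
\item Any number of disjoint copies of $T$ can be realised on blow-ups of $S$ if and only if $T$ is sandwiched.
\item Any number of disjoint copies of $T$ can be realised on rational surfaces if and only if $T$ is realised inside a fibre of a ruling.
\end{enumerate}
\end{corollary}

\begin{proof}
If there are sufficiently many copies, then by Theorem~\ref{thm:A} one of them is entirely exceptional, or lies entirely in a fibre. Conversely, repeat the relevant blow-ups at many points, or in many fibres.
\end{proof}

\subsection{Trees which force general type}

For a weighted tree $T$, let $\nu(T)$ be the maximal number of non-sandwiched subtrees of $T$ with pairwise disjoint sets of vertices.

\begin{theorem}\label{thm:general-type}
Let $T$ be a negative definite tree with all weights at least $-b$, where $b\geq4$. Suppose that $\nu(T)>(3b+7)b^2$. Then every smooth projective surface $X$ realising $T$ is of general type, and
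\[ p_g(X)\geq\frac{\nu(T)}{3b+6}-1 . \]
\end{theorem}

\begin{proof}
Let $D\subset X$ realise $T$. Clearly $X\neq\IP^2$. If a curve $C$ of $D$ has neighbours $C_1,\ldots,C_v$, then $0>(bC+\sum C_j)^2\geq b(v-b^2)$. So all valencies are less than $b^2$.

Suppose first that $X$ is ruled. By Theorem~\ref{thm:A}, there is a ruling with $k\leq3b+7$ horizontal curves in $D$. Contract $X$ to a $\IP^1$-bundle over the base. In each fibre just one curve survives, and every non-sandwiched subtree of the fibre has to contain it. If $k=0$, then $D$ lies in one fibre, so $\nu(T)\leq1$. Otherwise, deleting the horizontal curves leaves at most $k(b^2-1)$ connected pieces, each inside a fibre. Hence $\nu(T)\leq k+k(b^2-1)\leq(3b+7)b^2$. Both conclusions contradict the assumption.

So $X$ is not ruled. Each non-sandwiched subtree contains a curve which survives in the minimal model $X_0$. Theorem~\ref{thm:A} gives $\nu(T)\leq(3b+6)\chi(\OO_X)$. This proves the bound on $p_g$, and it shows $\chi(\OO_X)>b$. In particular, $\kappa(X)\neq0$.

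Assume that $\kappa(X)=1$. If a curve $C$ of $D$ is horizontal for the elliptic fibration, then the base is $\IP^1$. The canonical bundle formula \cite[\S V.12]{BHPV} then gives $K_X.C\geq\chi(\OO_X)-2>b-2$, contrary to $C^2\geq-b$. So $D$ lies over a single fibre of $X_0$. If this fibre has at most $9$ components, then $\nu(T)\leq9$. Otherwise it is of type ${}_mI_n$ or $I_n^*$, and deleting at most four components leaves a chain of $(-2)$-curves. A subtree which contains none of the deleted curves is sandwiched, so $\nu(T)\leq4$. This contradiction shows $\kappa(X)=2$.
\end{proof}

\begin{example}\label{ex:rational-singularity}
Let $T_n$ be the following tree. It has vertices $V_0,\ldots,V_n$ of weight $-4$. For each $j=1,\ldots,n$, it contains a $D_4$-graph of $(-2)$-vertices, with centre $C_j$ and leaves $L_j,L'_j,L''_j$. We join $L_j$ to $V_{j-1}$, and $L_j'$ to $V_j$.

Start from the reduced cycle and, for each $j$, add $C_j,L_j,L'_j,C_j,L''_j$ in this order. Each added curve has intersection number $1$ with the preceding sum. The result is
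\[ Z=\sum_{j=0}^nV_j+\sum_{j=1}^n\big(3C_j+2L_j+2L'_j+2L''_j\big). \]
It meets all curves non-positively, and the $L''_j$ negatively. So $T_n$ is negative definite, and by Laufer's criterion \cite{Laufer} it is the resolution graph of a rational singularity with fundamental cycle $Z$. It is realised on some projective surface, by Grauert's contraction theorem and Artin's algebraisation theorem \cite{Grauert,Artin}. By \cite[\S6]{HP}, the divisor $Z$ is rigid and well-connected.

The graph $D_4$ is not sandwiched. Indeed, exceptional $(-2)$-curves have classes $\bar E_i-\bar E_j$ in terms of the total exceptional divisors, and no three pairwise orthogonal classes of this form can all meet a fourth. Hence $\nu(T_n)\geq n$. For $n>304$, Theorem~\ref{thm:general-type} with $b=4$ shows that every surface realising $T_n$ is of general type, with $p_g\geq n/18-1$. This proves Theorem~\ref{thm:B}.
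\end{example}

\begin{question}
Is the least geometric genus of a surface realising the graph of a rational singularity bounded above by a linear function of the number of vertices?
\end{question}

\end{document}
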